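\documentclass[12pt]{amsart}
\usepackage{fullpage}
\usepackage{amsmath, amssymb, enumitem}
\usepackage{hyperref}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Example}[Theorem]{Example}

\newcommand{\g}{\mathfrak{g}}
\newcommand{\gl}{\mathfrak{gl}}
\renewcommand{\t}{\mathfrak{t}}
\renewcommand{\l}{\mathfrak{l}}
\newcommand{\z}{\mathfrak{z}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\J}{\mathfrak{J}}
\newcommand{\orb}{\mathfrak{O}}
\newcommand{\N}{\mathcal{N}}
\renewcommand{\O}{\mathcal{O}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\diff}{\operatorname{d}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\Lie}{\operatorname{Lie}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\id}{\operatorname{id}}
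\newcommand{\diag}{\operatorname{diag}}
\newcommand{\reg}{{\operatorname{reg}}}
\newcommand{\se}{\sim_{\operatorname{se}}}

\title{Closures of Jordan classes without Luna's lemma}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $G$ be a connected reductive group over an algebraically closed field of any characteristic.
Ambrosio compared the singularities of the closure of a Jordan class of $G$ first with those of closures of Jordan classes in the centralizer of a semisimple element and then, given a log-like map, with those of closures of decomposition classes in a Lie algebra.
We give short proofs of both comparisons which use no invariant theory.
The derived subgroup of $G$ need not be simply connected, and the log-like map may be replaced by any equivariant morphism $G \to \Lie G$ which vanishes and is \'etale at the identity.
We also correct the description of the index set in the first comparison.
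\end{abstract}

\maketitle

\section{Introduction}

A connected reductive group $G$ is partitioned into finitely many Jordan classes, each of which collects conjugacy classes with Jordan decompositions of the same shape.
They go back to Lusztig's work on the generalized Springer correspondence \cite{Lu}, and their regular closures include the sheets of $G$ \cite{CE}.
The corresponding subsets of the Lie algebra $\g$ are the decomposition classes of Borho and Kraft \cite{BK}; see \cite{Su} for arbitrary characteristic.

The singularity of the closure $\overline{J}$ of a Jordan class at a point with Jordan decomposition $rv$ can be studied in two steps.
One first passes to the centralizer of $r$, where the point becomes unipotent, and then to the Lie algebra.
Ambrosio, Carnovale and Esposito \cite{ACE} did this for complex semisimple simply connected groups, by means of Luna's fundamental lemma \cite{Luna} and the exponential map.
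Related reductions for $\theta$-groups and for the enhanced module appear in \cite{CES, ACEST}.
Ambrosio extended the two steps to positive characteristic in \cite[Theorem 4.4]{A} and \cite[Corollary 5.10]{A}.
His first step uses the Bardsley--Richardson version of Luna's lemma \cite{BR}, saturated neighbourhoods in an associated fibre bundle, and a dimension count for irreducible components.
His second step uses a log-like map, whose definition involves a Cartesian square of categorical quotients.

The purpose of this note is to prove both results without these tools.
For the first one, Theorem \ref{th_unip}, we replace Luna's neighbourhood by the open set
\[
\Omega = \{ x \in M \mid \Ad(x) - \id \text{ is invertible on } \g/\m \}, \qquad M = G_r^\circ .
\]
Semisimple parts of elements of $\Omega$ have the same connected centralizer in $M$ and in $G$.
Hence $J \cap \Omega$ is a union of traces of Jordan classes of $M$, and it only remains to take closures.
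The set $\Omega$ is familiar from Harish-Chandra's method of descent \cite{HC}, and the idea of pulling closures back along the conjugation map is already in the proof of \cite[Proposition 4.3]{ACE}.
Our observation is that nothing else is needed.

For the second result, Theorem \ref{th_lie}, we take any equivariant morphism $\lambda \colon G \to \g$ with $\lambda(e) = 0$ which is \'etale at $e$.
A shortened form of the argument of \cite[Proposition 5.8]{A} shows that $\lambda$ maps $\overline{J}$ dominantly to the closure $\overline{\J}$ of a decomposition class.
One must then exclude further branches of $\lambda^{-1}(\overline{\J})$ at unipotent points, a step left implicit in \cite{A}.
Any such branch would pass through $e$, and this is impossible because $\overline{\J}$ is an irreducible cone and so has only one branch at its vertex.
No Springer isomorphism or description of closures by induced orbits is required.

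One correction is necessary.
The statement of \cite[Theorem 4.4]{A} lets all Jordan classes of $M$ which meet $J$ and have $rv$ in their closure contribute, and read literally it fails for $\SL_4$.
The classes which occur in its proof are those which meet $J$ in a \emph{dense} subset.
We prove the theorem with this index set.

\subsection{Structure of the paper}
Sections \ref{s_notation} and \ref{s_jordan} list the standard facts that we use; no result of \cite{A} or \cite{ACE} enters the proofs.
The two reductions are carried out in sections \ref{s_unip} and \ref{s_lie} and are combined in Corollary \ref{cor_both}.
Section \ref{s_index} discusses the index set.

\section{Notation and background} \label{s_notation}

We work over an algebraically closed field $k$ of characteristic $p \geq 0$.
Varieties may be reducible, and locally closed subsets carry the reduced structure.

\subsection{Smooth and \'etale morphisms}
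Two pointed varieties are \emph{smoothly equivalent}, written $(X,x) \se (Y,y)$, if some pointed variety admits morphisms to both which preserve base points and are smooth at the base point \cite[\S 1.7]{He}.
This equivalence relation depends only on open neighbourhoods of $x$ and $y$.
It preserves the properties of being unibranch, normal, Cohen--Macaulay or smooth.
The next two lemmas are well known.

\begin{Lemma} \label{lem_pull}
Let $\varphi \colon X \to Y$ be smooth (resp. \'etale) and let $S \subset Y$.
Then $\varphi^{-1}(\overline{S}) = \overline{\varphi^{-1}(S)}$, and $\varphi^{-1}(\overline{S}) \to \overline{S}$ is smooth (resp. \'etale).
\end{Lemma}

\begin{proof}
The equality holds because $\varphi$ is continuous and open.
The scheme $X \times_Y \overline{S}$ is smooth (resp. \'etale) over the reduced scheme $\overline{S}$, hence reduced, so it is the variety $\varphi^{-1}(\overline{S})$.
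\end{proof}

\begin{Lemma} \label{lem_cone}
Let $C$ be an irreducible closed $k^\times$-stable subset of a vector space, and let $\varphi \colon X \to C$ be \'etale with $\varphi(x) = 0$.
Then $x$ lies on only one irreducible component of $X$.
\end{Lemma}

\begin{proof}
The graded domain $k[C]$ is the associated graded ring of the local ring $\O_{C,0}$.
Since $\varphi$ is \'etale, it is also that of $\O_{X,x}$.
Therefore $\O_{X,x}$ is a domain \cite[Lemma 11.23]{AM}.
\end{proof}

\subsection{Reductive groups}
Throughout, $G$ is a connected reductive group with identity $e$.
It acts on itself by conjugation and on $\g = \Lie G$ by the adjoint action.
For a subgroup $H$ and a point $x$ of $G$ or $\g$, we write $H \cdot x$ for the orbit, $H_x$ for the stabilizer and $\g_x$ for the centralizer in $\g$.
The notation $x = su$ always indicates a Jordan decomposition.
The unipotent variety is $\U(G)$ and the nilpotent cone is $\N(\g)$.
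For a subset $Y$ of $G$ or $\g$, the set $Y^\reg$ of points of $Y$ with stabilizer of minimal dimension is open in $Y$, by semicontinuity.

We use the following facts, all valid for every $p$.
\begin{enumerate}[label=(F\arabic*)]
\item If $su \in G$, then $G_s^\circ$ is reductive, contains $s$ and $u$, and has Lie algebra $\g_s$ \cite[9.1, 11.12, 13.19]{Bo}.
\item The closure of a unipotent class contains $e$, as one sees by conjugating with a strictly dominant cocharacter. An element of $\g$ whose orbit closure contains $0$ is nilpotent, as one sees from its characteristic polynomial in a faithful representation.
\item There are finitely many orbits in $\N(\g)$ \cite[\S 2.8]{Ja}.
\item Let $L$ be a Levi subgroup of $G$ and $Z = Z(L)^\circ$. Then $Z^\reg = \{ z \in Z \mid G_z^\circ = L \}$. The fixed points of $Z$ in $\g$ form $\l = \Lie L$, those of $L$ in $G$ form $Z(L)$, and those of $L$ in $\g$ form the centre $\z(\l)$, which consists of semisimple elements.\footnote{This is read off from the root decomposition for a maximal torus $T \leq L$. For the last claim, both spaces are the common kernel in $\t$ of the $\diff\alpha$, for $\alpha$ a root of $L$. No root vector is central in $\l$: otherwise $\diff\alpha$ and $\diff\alpha^\vee$ would both vanish, and $p^2$ would divide $\langle \alpha, \alpha^\vee \rangle = 2$.}
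\end{enumerate}

\begin{Lemma} \label{lem_rigid}
An irreducible subset $S \subset \N(\g)$ on which the orbit dimension is constant lies in a single orbit.
In particular, nilpotent orbits are $k^\times$-stable.
\end{Lemma}

\begin{proof}
By (F3), we have $S \subset \overline{\orb}$ for some orbit $\orb$ meeting $S$, and the orbits in $\overline{\orb} \setminus \orb$ have smaller dimension.
For the last assertion take $S = k^\times y$ with $y$ nilpotent.
\end{proof}

\section{Jordan classes and decomposition classes} \label{s_jordan}

\subsection{In the Lie algebra}
Let $L = G_y^\circ$ for a semisimple $y \in \g$, and let $\orb$ be a nilpotent $L$-orbit in $\l$.
The associated \emph{decomposition class} is $\J(\l, \orb) = G \cdot (\z(\l)^\reg + \orb)$.
It is irreducible and its orbits have constant dimension.
Its closure is the closure of $G \cdot (\z(\l) + \orb)$.

\subsection{In the group}
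Two elements $su$ and $tw$ of $G$ are \emph{Jordan equivalent} if, after conjugating one of them,
\begin{equation} \label{eq_jordan}
G_s^\circ = G_t^\circ, \qquad Z(G_s^\circ)^\circ s = Z(G_t^\circ)^\circ t, \qquad u = w .
\end{equation}
The class of $su$ is the \emph{Jordan class} $J(su) = G \cdot ((Z(G_s^\circ)^\circ s)^\reg u)$.
The set $\mathcal{J}(G)$ of Jordan classes is finite, and each class is irreducible, locally closed and of constant orbit dimension \cite[\S 3.1]{Lu}.
Multiplication by a central element permutes the Jordan classes.

For a Levi subgroup $L$ and $v \in \U(L)$, we write $J(L, Z(L)^\circ, \O^L_v)$ for the Jordan class $G \cdot ((Z(L)^\circ)^\reg v)$.

\begin{Remark} \label{rk_levi}
It is well known that every Jordan class $J(su)$ whose closure meets $\U(G)$ has this form.
To see it, put $Z = Z(G_s^\circ)^\circ$ and embed $G$ in $\GL_n$.
The characteristic polynomial map $\chi \colon \GL_n \to k^{n-1} \times k^\times$ is finite on maximal tori, so $\chi(Zs)$ is closed.
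It contains $\chi(J(su))$, and hence $\chi(e)$.
As $Zs$ consists of semisimple elements, we get $e \in Zs$.
Thus $s \in Z$, and $G_s^\circ = C_G(Z)$ is a Levi subgroup.
\end{Remark}

\section{Passing to unipotent elements} \label{s_unip}

Fix a semisimple element $r \in G$ and put $M = G_r^\circ$, so that $\m = \Lie M = \g_r$.
If $[G,G]$ is simply connected, as is assumed in \cite[\S 4]{A}, then $M = G_r$ by Steinberg's theorem.
For subsets of Jordan classes of $M$ and of their closures, the superscript ``$\reg$'' refers to the action of $M$.

\subsection{An explicit neighbourhood}
Consider the $M$-stable open set
\[
\Omega = \{ x \in M \mid \det{}_{\g/\m} (\Ad(x) - \id) \neq 0 \}.
\]

\begin{Proposition} \label{prop_omega}
\leavevmode
\begin{enumerate}
\item The set $\Omega$ contains $r\,\U(M)$. If $x = su \in \Omega$, then $G_s^\circ = M_s^\circ$ and $G_x^\circ = M_x^\circ$.
\item If $S \subset G$ is $G$-stable, then $\overline{S} \cap \Omega = \overline{S \cap \Omega} \cap \Omega$, and $(\overline{S}, x) \se (\overline{S} \cap \Omega, x)$ for all $x \in \overline{S} \cap \Omega$.
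\end{enumerate}
\end{Proposition}

\begin{proof}
(1) Let $x = su \in M$.
The elements $x$ and $s$ have the same eigenvalues on $\g/\m$, and $s$ is diagonalizable on $\g$.
So $x \in \Omega$ if and only if $\g_s \subset \m$, which holds for $s = r$.
If $\g_s \subset \m$, the groups $M_s^\circ \subset G_s^\circ$ have the same Lie algebra by (F1), so they are equal.
In that case $G_x^\circ \subset G_s^\circ \subset M$.

(2) Define $\mu \colon G \times \Omega \to G$ by $\mu(g,x) = gxg^{-1}$.
Up to left translations, its differential at $(e,x)$ is
\[
\g \oplus \m \to \g, \qquad (a,b) \mapsto (\Ad(x^{-1}) - \id)\,a + b ,
\]
which is onto by the definition of $\Omega$.
By equivariance $\diff \mu$ is onto everywhere, so $\mu$ is smooth.
Now $\mu^{-1}(S) = G \times (S \cap \Omega)$ and $\mu^{-1}(\overline{S}) = G \times (\overline{S} \cap \Omega)$.
Lemma \ref{lem_pull} gives the equality of sets, and shows that $G \times (\overline{S} \cap \Omega)$ is smooth over $\overline{S}$.
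It is also smooth over $\overline{S} \cap \Omega$, and both maps send $(e,x)$ to $x$.
\end{proof}

\subsection{The first main result}

\begin{Theorem} \label{th_unip}
Let $J \in \mathcal{J}(G)$, let $rv \in \overline{J}$ and $M = G_r^\circ$.
Put
\[
I = \{ J_M \in \mathcal{J}(M) \mid rv \in \overline{J_M} \text{ and } J \cap J_M \text{ is dense in } J_M \}.
\]
Then
\begin{equation} \label{eq_clos}
(\overline{J}, rv) \se \Big( \bigcup_{J_M \in I} r^{-1} \overline{J_M},\ v \Big).
\end{equation}
If $rv \in \overline{J}^\reg$, then $rv \in \overline{J_M}^\reg$ for all $J_M \in I$, and
\begin{equation} \label{eq_reg}
(\overline{J}^\reg, rv) \se \Big( \bigcup_{J_M \in I} r^{-1} \overline{J_M}^\reg,\ v \Big).
\end{equation}
\end{Theorem}

\begin{proof}
We have $rv \in \Omega$ by (F1) and Proposition \ref{prop_omega} (1).
By the same proposition, for elements of $\Omega$ the conditions \eqref{eq_jordan} read the same in $M$ and in $G$.
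So elements of $\Omega$ which are Jordan equivalent in $M$ are Jordan equivalent in $G$.
If $A$ denotes the finite set of Jordan classes of $M$ meeting $J \cap \Omega$, this means that
\[
J \cap \Omega = \bigcup_{J_M \in A} J_M \cap \Omega .
\]
Each $J_M \in A$ is irreducible, so $J_M \cap \Omega$ is dense in it.
Proposition \ref{prop_omega} (2) now gives
\[
\overline{J} \cap \Omega = \bigcup_{J_M \in A} \overline{J_M} \cap \Omega .
\]

The members of $A$ with $rv$ in their closure are exactly the members of $I$.
Indeed, for $J_M \in A$ the set $J \cap J_M$ contains the dense subset $J_M \cap \Omega$.
Conversely, for $J_M \in I$ the open set $\Omega$ meets $\overline{J_M}$ at $rv$, so it meets the dense subset $J \cap J_M$.
Thus $\overline{J} \cap \Omega$ coincides near $rv$ with $Y = \bigcup_{J_M \in I} \overline{J_M}$.
Proposition \ref{prop_omega} (2) and translation by $r^{-1}$ yield \eqref{eq_clos}.

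Let $d$ be the dimension of $G_x$ for $x \in J$.
Each $J_M \in I$ meets $J \cap \Omega$, so $\dim M_x = d$ on $J_M$.
Hence $\bigcup_{J_M \in I} \overline{J_M}^\reg = \{ x \in Y \mid \dim M_x = d \} = Y^\reg$, which is open in $Y$.
If $rv \in \overline{J}^\reg$, then $\dim M_{rv} = \dim G_{rv} = d$, so $rv$ lies in each $\overline{J_M}^\reg$.
Restricting \eqref{eq_clos} to the open subsets $\overline{J}^\reg$ and $r^{-1} Y^\reg$ gives \eqref{eq_reg}.
\end{proof}

The consequences drawn in \cite[Corollary 4.5]{A} follow as before.

\begin{Corollary} \label{cor_branch}
The variety $\overline{J}$ is unibranch (resp. normal, smooth) at $rv$ if and only if $I$ has a single element $J_M$ and $r^{-1}\overline{J_M}$ is unibranch (resp. normal, smooth) at $v$.
If $I = \{J_M\}$, then $\overline{J}$ is Cohen--Macaulay at $rv$ if and only if $r^{-1}\overline{J_M}$ is so at $v$.
\end{Corollary}

\begin{proof}
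A class $J_M \in I$ contains some $su \in J \cap \Omega$.
Its dimension is $\dim M \cdot su + \dim Z(M_s^\circ)$, see the proof of \cite[Theorem 5.6 (e)]{CE}.
This equals $\dim M - d + \dim Z(G_s^\circ)$, which does not depend on $J_M$.
The members of $I$ are disjoint and locally closed, so their closures are the distinct irreducible components of $Y$, and all of them pass through $rv$.
Now apply \eqref{eq_clos}.
\end{proof}

\section{Passing to the Lie algebra} \label{s_lie}

In this section $\lambda \colon G \to \g$ is a $G$-equivariant morphism such that
\begin{equation} \label{eq_L} \tag{L}
\lambda(e) = 0 \quad \text{and} \quad \diff_e \lambda \text{ is bijective.}
\end{equation}

\begin{Example} \label{ex_log}
\leavevmode
\begin{enumerate}
\item A log-like map in the sense of \cite[\S 5]{A} is equivariant, is \'etale near $\U(G)$ and sends $\U(G)$ to $\N(\g)$. It satisfies \eqref{eq_L}, since $\lambda(e)$ is nilpotent and fixed by $G$, hence zero.
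\item The quasi-logarithms of Kazhdan and Varshavsky \cite[Definition 1.8.1]{KV} are the maps satisfying \eqref{eq_L} with $\diff_e \lambda = \id$.
\item Let $\rho \colon G \to \GL(E)$ be a representation whose differential embeds $\g$ in $\gl(E)$, and let $\pi \colon \gl(E) \to \g$ be a $G$-equivariant linear projection. Then $\lambda(g) = \pi(\rho(g) - \id)$ satisfies \eqref{eq_L} by inspection. This is the construction of \cite[\S 9.3]{BR}. It applies to $\GL_n$ for all $p$, and to simple simply connected groups for very good $p$.
\end{enumerate}
\end{Example}

\subsection{The \'etale locus}
Let $U \subset G$ be the \'etale locus of $\lambda$.
It is open, $G$-stable and contains $e$.
It contains every conjugacy class whose closure it meets, so $\U(G) \subset U$ by (F2).
Moreover,
\begin{equation} \label{eq_stab}
G_x^\circ = G_{\lambda(x)}^\circ \qquad \text{for all } x \in U .
\end{equation}
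Indeed $G_x \subset G_{\lambda(x)}$, and the connected group $G_{\lambda(x)}^\circ$ acts trivially on the finite set $U \cap \lambda^{-1}(\lambda(x))$.

Fix a Levi subgroup $L$ and $v \in \U(L)$.
Put $Z = Z(L)^\circ$, $\z = \z(\l)$ and $\orb = L \cdot \lambda(v)$.

\begin{Proposition} \label{prop_centre}
\leavevmode
\begin{enumerate}
\item The set $\lambda(Z \cap U)$ is open and dense in $\z$.
\item The orbit $\orb$ lies in $\N(\l)$. For $z \in Z \cap U$ we have $zv \in U$ and $\lambda(zv) \in \lambda(z) + \orb$.
\end{enumerate}
\end{Proposition}

\begin{proof}
(1) By \eqref{eq_stab}, a point $x \in U$ is fixed by $L$ if and only if $\lambda(x)$ is.
So $U \cap \lambda^{-1}(\z) = U \cap Z(L)$ by (F4), and this variety is \'etale over $\z$.
Its open subset $Z \cap U$ contains $e$, so it has nonempty open image in $\z$.

(2) Let $z \in Z \cap U$.
By (F2), the closure of $L \cdot zv$ contains $z$, so $zv \in U$.
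The map $w \mapsto \lambda(zw) - \lambda(z)$ on $L$ is $L$-equivariant and sends $e$ to $0$.
Its values are fixed by $Z$, so they lie in $\l$.
Hence, by (F2),
\[
\nu(z) := \lambda(zv) - \lambda(z) \in \N(\l).
\]
Since $L$ fixes $z$ and $\lambda(z)$, equation \eqref{eq_stab} gives $L_{\nu(z)}^\circ = L_{\lambda(zv)}^\circ = L_{zv}^\circ = L_v^\circ$.
So the $L$-orbit dimension is constant on the irreducible set $\nu(Z \cap U)$.
By Lemma \ref{lem_rigid} for $L$, this set lies in the orbit of $\nu(e) = \lambda(v)$.
\end{proof}

Take $z$ in the nonempty set $Z^\reg \cap U$.
Then $\lambda(z) \in \z$ is semisimple, and $G_{\lambda(z)}^\circ = L$ by \eqref{eq_stab}.
So the decomposition class $\J(\l, \orb)$ is defined, and it contains $\lambda(zv)$.
By \eqref{eq_stab} again, $J(L, Z, \O^L_v)$ and $\J(\l, \orb)$ have the same orbit dimension.

\subsection{The second main result}

\begin{Theorem} \label{th_lie}
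Let $J = J(L, Z(L)^\circ, \O^L_v)$ and $\J = \J(\l, L \cdot \lambda(v))$.
There is an open neighbourhood $V \subset U$ of $\U(G)$ such that
\begin{equation} \label{eq_V}
\overline{J} \cap V = \lambda^{-1}(\overline{\J}) \cap V
\qquad \text{and} \qquad
\overline{J}^\reg \cap V = \lambda^{-1}(\overline{\J}^\reg) \cap V .
\end{equation}
In particular, $(\overline{J}, u) \se (\overline{\J}, \lambda(u))$ for all unipotent $u \in \overline{J}$, and $(\overline{J}^\reg, u) \se (\overline{\J}^\reg, \lambda(u))$ for all unipotent $u \in \overline{J}^\reg$.
\end{Theorem}

\begin{proof}
The set $G \cdot ((Z \cap U) v)$ is dense in $\overline{J}$.
By Proposition \ref{prop_centre}, its image under $\lambda$ is $G \cdot (\lambda(Z \cap U) + \orb)$, which is dense in $\overline{\J}$.
So $\lambda(\overline{J}) \subset \overline{\J}$ and $\dim \overline{J} \geq \dim \overline{\J}$.
The variety $X = U \cap \lambda^{-1}(\overline{\J})$ is \'etale over $\overline{\J}$, so $\dim X \leq \dim \overline{\J}$.
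It follows that $\overline{J} \cap U$ is an irreducible component of $X$.
This component contains $v$, and hence $e$.

The set $\z + \orb$ is $k^\times$-stable by Lemma \ref{lem_rigid}, and therefore so is $\overline{\J}$.
By Lemma \ref{lem_cone}, no other component of $X$ contains $e$.
The other components are closed in $U$, and they are $G$-stable because $G$ is connected.
By (F2) they contain no unipotent element.
Let $V$ be their complement in $U$.

The first equality in \eqref{eq_V} holds by construction.
The second follows from the first, because $\lambda$ preserves orbit dimensions on $U$ and the classes $J$ and $\J$ have the same orbit dimension.
Finally, $\overline{J} \cap V \to \overline{\J}$ is \'etale by Lemma \ref{lem_pull}, and regular closures are open in closures.
This gives the smooth equivalences.
\end{proof}

By Example \ref{ex_log} (1), this contains \cite[Corollary 5.10]{A}.
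Condition \eqref{eq_L} passes to centralizers, so the two theorems can be combined directly.

\begin{Corollary} \label{cor_both}
Let $J$, $rv$, $M$ and $I = \{ J_1, \dots, J_n \}$ be as in Theorem \ref{th_unip}.
Then $r^{-1} J_i = J(L_i, Z(L_i)^\circ, \O^{L_i}_{v_i})$ for some Levi subgroups $L_i$ of $M$ and some $v_i \in \U(L_i)$.
If $\J_i$ is the decomposition class $\J(\l_i, L_i \cdot \lambda(v_i))$ of $\m$, then
\[
(\overline{J}, rv) \se \Big( \bigcup_{i=1}^n \overline{\J_i},\ \lambda(v) \Big).
\]
If $rv \in \overline{J}^\reg$, the same holds with regular closures on both sides.
\end{Corollary}

\begin{proof}
The closure of $r^{-1} J_i$ contains $v$, so the first assertion is Remark \ref{rk_levi} for $M$.
By equivariance, $\lambda(M) \subset \g_r = \m$.
The differential of $\lambda|_M \colon M \to \m$ at $e$ is injective, hence bijective, so $\lambda|_M$ satisfies \eqref{eq_L}.
By \eqref{eq_V} for $M$, the union $\bigcup_i r^{-1}\overline{J_i}$ coincides near $v$ with the preimage of $\bigcup_i \overline{\J_i}$ under $\lambda|_M$, and likewise for regular closures.
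As $\lambda|_M$ is \'etale at $v$, we conclude by Lemma \ref{lem_pull} and Theorem \ref{th_unip}.
\end{proof}

\section{A counterexample concerning the index set} \label{s_index}

The proof of \cite[Theorem 4.4]{A} works with the classes $J_M$ which have $rv$ in their closure and meet $J \cap U'$, see \cite[Proposition 4.3]{A}.
Here $U'$ is an open neighbourhood of $rv$ in $M$ such that $G \times^M U' \to G$ is \'etale.
The formula for $\diff \mu$ in Proposition \ref{prop_omega} shows that $U' \subset \Omega$.
So these classes belong to $I$.
Conversely, for $J_M \in I$ the dense subset $J \cap J_M$ meets $U'$.
Thus $I$ is exactly the index set of that proof.

In place of density, the statement of \cite[Theorem 4.4]{A} asks only that $J \cap J_M \neq \varnothing$, while \cite[Proposition 4.3]{ACE} asks that $J_M \subset J$.
Neither wording can be taken literally.

\begin{Example}
Let $G = \SL_4(k)$, and let $J$ be the Jordan class of semisimple elements with eigenvalue multiplicities $(2,1,1)$.
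Take $r = \diag(t,t,t^{-1},t^{-1})$ with $t^2 \neq 1$, and $v = e$.
Then $M$ consists of the pairs $(x_1,x_2) \in \GL_2 \times \GL_2$ with $\det x_1 \det x_2 = 1$, and $\Omega$ consists of those pairs with no common eigenvalue.
Hence $I = \{ J_1, J_2 \}$, where $J_i$ is the set of pairs in which $x_i$ is scalar and the other block has two distinct eigenvalues.
By Corollary \ref{cor_branch}, the variety $\overline{J}$ is not unibranch at $r$.

The Jordan class of regular semisimple elements of $M$ is dense in $M$.
It meets $J$ in the matrices $\diag(a,b,a,c)$ with $a,b,c$ distinct and $a^2bc = 1$.
If this class were allowed in \eqref{eq_clos}, the union would be all of $M$, and $\overline{J}$ would be smooth at $r$.

On the other hand, a class contained in $J$ with $r$ in its closure would belong to $I$.
But $J_1$ and $J_2$ both contain elements with eigenvalue multiplicities $(3,1)$.
So the condition $J_M \subset J$ would make the union empty.
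\end{Example}

\begin{thebibliography}{99}

\bibitem{A}
F.~Ambrosio, \emph{\'Etale geometry of closures of Jordan classes}, arXiv:2411.07748.

\bibitem{ACE}
F.~Ambrosio, G.~Carnovale and F.~Esposito, \emph{Local geometry of Jordan classes in semisimple algebraic groups}, J. Lond. Math. Soc. (2) \textbf{103} (2021), 470--489. References are to arXiv:1910.00251.

\bibitem{ACEST}
F.~Ambrosio, G.~Carnovale, F.~Esposito, N.~Saunders and L.~Topley, \emph{Sheets, Jordan classes and induced orbits in the exotic and enhanced modules}, arXiv:2602.02404.

\bibitem{AM}
M.~F.~Atiyah and I.~G.~Macdonald, \emph{Introduction to commutative algebra}, Addison-Wesley, 1969.

\bibitem{BR}
P.~Bardsley and R.~W.~Richardson, \emph{\'Etale slices for algebraic transformation groups in characteristic $p$}, Proc. London Math. Soc. (3) \textbf{51} (1985), 295--317.

\bibitem{Bo}
A.~Borel, \emph{Linear algebraic groups}, 2nd ed., Graduate Texts in Mathematics 126, Springer, 1991.

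\bibitem{BK}
W.~Borho and H.~Kraft, \emph{\"Uber Bahnen und deren Deformationen bei linearen Aktionen reduktiver Gruppen}, Comment. Math. Helv. \textbf{54} (1979), 61--104.

\bibitem{CE}
G.~Carnovale and F.~Esposito, \emph{On sheets of conjugacy classes in good characteristic}, Int. Math. Res. Not. (2012), 810--828.

\bibitem{CES}
G.~Carnovale, F.~Esposito and A.~Santi, \emph{On Jordan classes for Vinberg's $\theta$-groups}, arXiv:2007.02173.

\bibitem{HC}
Harish-Chandra, \emph{Invariant eigendistributions on a semisimple Lie group}, Trans. Amer. Math. Soc. \textbf{119} (1965), 457--508.

\bibitem{He}
W.~Hesselink, \emph{Singularities in the nilpotent scheme of a classical group}, Trans. Amer. Math. Soc. \textbf{222} (1976), 1--32.

\bibitem{Ja}
J.~C.~Jantzen, \emph{Nilpotent orbits in representation theory}, in Lie theory, Progr. Math. 228, Birkh\"auser, 2004, 1--211.

\bibitem{KV}
D.~Kazhdan and Y.~Varshavsky, \emph{On endoscopic decomposition of certain depth zero representations}, arXiv:math/0408427.

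\bibitem{Luna}
D.~Luna, \emph{Slices \'etales}, Bull. Soc. Math. France, M\'emoire \textbf{33} (1973), 81--105.

\bibitem{Lu}
G.~Lusztig, \emph{Intersection cohomology complexes on a reductive group}, Invent. Math. \textbf{75} (1984), 205--272.

\bibitem{Su}
J.~Summerfield, \emph{Lie algebra decomposition classes for reductive algebraic groups in arbitrary characteristic}, arXiv:2511.01440.

\end{thebibliography}

\end{document}
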